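\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\title{A Sharp Test for the Continuity of the Saturation\\ in Richards' Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Flow in a partially saturated porous medium is governed by an elliptic-parabolic equation. The pressure may jump in time, and the quantity expected to be continuous is the saturation. We give an integral test on the pressure, of Petrovskii type, which implies continuity of the saturation for quasilinear equations with measurable coefficients in every dimension $n\ge2$. All bounded solutions pass the test. The test is exact: any pressure bound that fails it is obeyed by a solution of $\partial_tu^+=\Delta u$ with locally finite energy and discontinuous saturation.
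\end{abstract}

\section{Introduction}\label{intro}

This paper concerns weak solutions of the elliptic-parabolic equation
\begin{equation}\label{eq}
\partial_tb(u)=\dv A(x,t,u,\nabla u)+f\qquad\text{in }\Omega\times I,
\end{equation}
where $\Omega\subset\R^n$ is open, $n\ge2$, and $I$ is an open interval. The Carath\'eodory function $A$ and the source $f$ satisfy, for some $\Lambda\ge1$,
\begin{equation}\label{A}
A(x,t,z,\xi)\cdot\xi\ge\Lambda^{-1}|\xi|^2-\Lambda,\qquad
|A(x,t,z,\xi)|\le\Lambda(|\xi|+1),\qquad |f|\le\Lambda,
\end{equation}
and $b:\R\to\R$ is a continuous function with
\begin{equation}\label{b}
\begin{cases}
(a)& b=0\text{ on }(-\infty,0],\\
(b)& b\text{ is increasing and bi-Lipschitz on each compact interval of }(0,\infty).
\end{cases}
\end{equation}
Nothing is assumed about the rate at which $b$ vanishes at $0$. The model case is
\begin{equation}\label{model}
\partial_tu^+=\Delta u .
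\end{equation}

Equation \eqref{eq} includes Richards' equation, in the Kirchhoff variable and away from completely dry soil, with gravity and a measurable anisotropic permeability. The medium is saturated where $u\le0$. There the equation is elliptic and $u^-$ is the water pressure. The function $b(u)$ is the air content, so continuity of the saturation means continuity of $b(u)$, or equivalently of $u^+$.

Fix a point $(x_0,t_0)$ and a ball $B\Subset\Omega$ centered at $x_0$. We measure the pressure by
\begin{equation}\label{P}
P(t)=1+\int_Bu^-(x,t)\,dx,
\end{equation}
and for small $s>0$ we put
\begin{equation}\label{Pi}
\Pi(s)=\frac1{\ell(s)}\int_{t_0-s}^{t_0}P(t)\,dt,\qquad
\ell(s)=\begin{cases}1,&n\ge3,\\ \log(e/s),&n=2.\end{cases}
\end{equation}
The main result (Theorem \ref{main}) is that the saturation is continuous at $(x_0,t_0)$ whenever
\begin{equation}\label{test}
\int_{0+}\exp\Big(-\lambda\,\frac{\Pi(s)}s\Big)\frac{ds}s=\infty\qquad\text{for every }\lambda>0 .
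\end{equation}
Theorem \ref{sharp} is the converse. For every square integrable $P\ge1$ that violates \eqref{test}, equation \eqref{model} has a solution with $u^-\le P$ whose saturation is discontinuous. Thus the critical growth of the pressure at time $t_0-s$ is $\log\log(1/s)$ for $n\ge3$, and $\log(1/s)\log\log(1/s)$ for $n=2$. It is the same for the Laplacian as for measurable coefficients.

Weak solutions and notation are introduced in \S\ref{prel}, and \S\ref{press} gives elliptic bounds for the pressure. The proof of continuity then splits into two alternatives, posed on cylinders of duration $s$ and radius of order $\sqrt{s+\Pi(s)}$. If such a cylinder is almost entirely unsaturated during its first half, Lemma \ref{DG} shows that the saturated zone does not reach its axis. Otherwise, as shown in \S\ref{decay}, the supremum drops by an amount of order $\exp(-\lambda\Pi(s)/s)$. Under \eqref{test} the second alternative cannot occur for all $s$, and continuity follows in \S\ref{cont}. The discontinuous solutions are built in \S\ref{opt}.

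The theory of finite energy solutions is due to Alt and Luckhaus \cite{AL}. For regularity in one space dimension see \cite{DP,BH,KS}. In several dimensions the closest result is that of DiBenedetto and Gariepy \cite{DG}, who proved that $b(u)$ is continuous when the operator is the Laplacian and $u$ is bounded. Their proof rests on the weak Harnack inequality and uses the linearity of the operator; we rely here on the account in \cite[\S1]{KP}. We know of no earlier answer to the two questions this leaves: whether continuity survives for the general operators of \cite{AL}, and whether it survives without a bound on the pressure. Our proof also uses the weak Harnack inequality. The division into two alternatives, with a De Giorgi iteration that needs no upper bound on $b'$, is the method of Caffarelli and Evans \cite{CE} for the Stefan problem; see also \cite[Lemma 4.1]{ACM}. The additional point here is that the iteration closes with only the time integral of the pressure, entering linearly. The counterexamples use Petrovskii's observation \cite{P} that the last point of a rapidly shrinking domain is irregular for the heat equation.

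\section{Preliminaries}\label{prel}

A \emph{weak solution} is a function $u\in L^2_{loc}(I;H^1_{loc}(\Omega))$, with $u^+$ locally bounded, that satisfies \eqref{eq} in the sense of distributions. In particular $P\in L^2_{loc}(I)$. All suprema and infima are essential ones. A function is called continuous at a point if its oscillation over full space-time neighborhoods of that point tends to zero.

\medskip
\noindent\textbf{Notation.} $u^\pm=\max\{\pm u,0\}$, $B_r=\{|x|<r\}$, $Q_r=B_r\times(-r^2,0)$ and $Q=B_4\times(-1,1)$. The average over a set $E$ is $\fint_E$. In \S\S\ref{press}--\ref{cont} and in the Appendix, the positive constants $c,C$ may depend on $n,\Lambda,b,\sup_Qu^+$ and on a level $k>0$ when one has been fixed. They never depend on $P$, $R$ or $s$.
\medskip

Condition \eqref{test} is preserved when $B$ is replaced by a smaller ball, and under parabolic rescaling. We may therefore assume that $(x_0,t_0)=(0,0)$, $Q\Subset\Omega\times I$ and $B=B_4$.

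It is convenient to write the equation in $Q$ as
\begin{equation}\label{lin}
\partial_tb(u)=\dv J,\qquad J=a(x,t)\nabla u+g(x,t),\qquad c\,\mathrm{Id}\le a=a^T\le C\,\mathrm{Id},\qquad |g|\le C .
\end{equation}
To do so, at points where $\xi=\nabla u$ satisfies $|\xi|\ge2\Lambda$, take $g=0$ and
\[
a=\mathrm{Id}-\frac{\xi\otimes\xi}{|\xi|^2}+\frac{A\otimes A}{A\cdot\xi}.
\]
This matrix is nonnegative and bounded, its determinant is $A\cdot\xi/|\xi|^2\ge c$, and $a\xi=A$. At the other points take $a=\mathrm{Id}$ and $g=A-\nabla u$. Finally, add to the first component of $g$ a bounded primitive of $f$ in $x_1$. Note that $J\cdot\nabla u\ge-C$.

We use the chain rule of \cite{AL} in the following local form. If $\varphi:\R\to\R$ is Lipschitz and nondecreasing, and $H(z)=\int_0^z\varphi\,db$, then
\begin{equation}\label{chain}
\partial_tH(u)=\dv\big(\varphi(u)J\big)-J\cdot\nabla\varphi(u)\qquad\text{in }\mathcal D'(Q).
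\end{equation}
Indeed,
\[
\varphi(z)\big(b(z')-b(z)\big)\le H(z')-H(z)\le\varphi(z')\big(b(z')-b(z)\big).
\]
Average \eqref{lin} over $(t,t+h)$, test it with $\varphi(u(t))\eta$ and with $\varphi(u(t+h))\eta$, where $0\le\eta\in C_c^\infty(Q)$, and let $h\to0$. This gives the two inequalities in \eqref{chain}.

For linear, uniformly elliptic or parabolic equations in divergence form we use the De Giorgi--Nash--Moser theory \cite{GT,LSU,T}. Solutions with bounded data are bounded and locally H\"older continuous. Subsolutions satisfy the local $L^q$--$L^\infty$ estimate. Nonnegative solutions satisfy the Harnack inequality, and nonnegative supersolutions satisfy the weak Harnack inequality with exponent one.

\section{Bounds for the pressure}\label{press}

At each time the pressure is, up to a bounded error, an elliptic subsolution.

\begin{lemma}\label{W}
For a.e.\ $t\in(-1,1)$ there is $W\in H^1(B_4)$ such that
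\[
W\ge0,\qquad \dv\big(a(\cdot,t)\nabla W\big)\ge0,\qquad u^-(\cdot,t)-C\le W\le u^-(\cdot,t).
\]
Moreover, for a.e.\ $t$, for $0<\rho<\rho'\le4$, $q\in\{1,2\}$ and $\eta\in C_c^{\infty}(B_4)$,
\begin{align}
\sup_{B_\rho}u^-&\le C+C(\rho'-\rho)^{-n/q}\|u^-\|_{L^q(B_{\rho'})},\label{sup}\\
\int|\nabla u^-|^2\eta^2\,dx&\le C\int_{\{u<0\}}\big((u^-)^2|\nabla\eta|^2+\eta^2\big)\,dx.\label{cacc}
\end{align}
In particular $\sup_{B_1}u^-(\cdot,t)\le CP(t)$.
\end{lemma}

\begin{proof}
If $\varphi=0$ on $[0,\infty)$, then $H\equiv0$. In that case \eqref{chain} contains no time derivative and holds in $\mathcal D'(B_4)$ for a.e.\ $t$. The choice $\varphi(z)=-z^-$, tested with $\eta^2$, gives \eqref{cacc} by Young's inequality.

Now take $\varphi(z)=-\min\{z^-,1\}$ and $\Phi(z)=\int_0^z\varphi(\sigma)\,d\sigma$, so that $z^--\frac12\le\Phi(z)\le z^-$. Since $0\le\varphi'\le1$,
\[
\dv\big(a\nabla\Phi(u)+\varphi(u)g\big)\ge-C_0 .
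\]
Let $h\in H^1_0(B_4)$ solve $\dv(a\nabla h+\varphi(u)g)=-C_0$. Then $|h|\le C_1$, and $W=(\Phi(u)-h-C_1)^+$ has the stated properties. Estimate \eqref{sup} is the local bound for the subsolution $W$.
\end{proof}

In the plane, a small unsaturated set lowers the pressure around it by a logarithmic factor. This accounts for $\ell$ in \eqref{Pi}.

\begin{lemma}\label{plane}
Let $n=2$ and $R\le1/16$. For a.e.\ $t$ such that $|\{u(\cdot,t)>0\}\cap B_R|\ge\frac12|B_R|$,
\[
\sup_{B_{2R}}u^-(\cdot,t)\le C\Big(1+\frac{P(t)}{\log(1/R)}\Big).
\]
\end{lemma}

\begin{proof}
Take $W$ from Lemma \ref{W} and put $S(r)=\sup_{B_r}W$. The supersolution $S(4R)-W$ is nonnegative in $B_{4R}$ and equals $S(4R)$ on half of $B_R$. By the weak Harnack inequality,
\begin{equation}\label{S}
S(2R)\le(1-c)S(4R).
\end{equation}

Let $\psi$ solve $\dv(a\nabla\psi)=0$ in $B_1\setminus\overline B_{2R}$, with $\psi=0$ on $\partial B_{2R}$ and $\psi=1$ on $\partial B_1$. Comparison with the logarithm shows that its energy $D=\int a\nabla\psi\cdot\nabla\psi$ is at most $C/\log(1/R)$. Let $\mu$ be the minimum of $\psi$ on $\{3R\le|x|\le5R\}$, and set $\psi_\mu=\min\{\psi,\mu\}$. Testing the equation with $\psi_\mu-\mu\psi$ gives
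\[
\int a\nabla\psi_\mu\cdot\nabla\psi_\mu=\mu D .
\]
The left side is at least $c\mu^2$, because $\psi_\mu=0$ on $\partial B_{2R}$ and $\psi_\mu=\mu$ on $\partial B_{3R}$. Hence $\mu\le CD$. By the Harnack inequality and the maximum principle, $\psi\le CD$ in $B_{4R}\setminus B_{2R}$.

The maximum principle also gives $W\le S(2R)+S(1)\psi$ in $B_1\setminus B_{2R}$. Therefore $S(4R)\le S(2R)+CP(t)D$. Together with \eqref{S} this yields $S(4R)\le CP(t)D$, and the lemma follows.
\end{proof}

\section{Main estimate}\label{mainest}

The next lemma handles the first alternative. It says that in time $s$ the saturated zone advances at most a distance of order $\sqrt{s+\Pi(s)}$, however the pressure is distributed in time.

\begin{lemma}\label{DG}
Let $k>0$. There is $\e\in(0,1)$, depending only on $n,\Lambda,b,\sup_Qu^+$ and $k$, with the following property. Suppose that
\begin{equation}\label{geom}
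s+\Pi(s)\le\e R^2,\qquad R\le\min\{1/16,\,s^{1/8}\},
\end{equation}
and
\begin{equation}\label{small}
\big|\{u<k\}\cap\big(B_{2R}\times(-s,-s/2)\big)\big|\le\nu R^ns,\qquad \nu:=(s/R^2)^{n+2}.
\end{equation}
Then $u\ge k/2$ in $B_R\times(-s/2,\delta)$ for some $\delta>0$.
\end{lemma}

\begin{proof}
Choose $\delta\in(0,s)$ with $\int_0^\delta P\le s$, and set $p(t)=1+P(t)/\ell(s)$. By \eqref{geom},
\begin{equation}\label{p}
\int_{-s}^\delta p\,dt\le3\e R^2,\qquad \nu\le\e .
\end{equation}
For $j=0,1,2,\dots$ define
\[
k_j=\frac k2(1+2^{-j}),\qquad R_j=R(1+2^{-j}),\qquad t_j=-\frac s2(1+2^{-j-1}).
\]
Let $R_{j+1}<R_j'<R_j''<R_j$ be equally spaced. Choose $\eta_j\in C_c^\infty(B_{R_j'})$ with $0\le\eta_j\le1$, $\eta_j=1$ on $B_{R_{j+1}}$ and $|\nabla\eta_j|\le C2^j/R$. Put
\[
y_j(t)=R^{-n}\big|\{u(\cdot,t)<k_j\}\cap B_{R_j}\big|,\qquad
m_j(t)=\sup_{B_{R_j''}}u^-(\cdot,t),\qquad m(t)=\sup_{B_{2R}}u^-(\cdot,t).
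\]
Then $y_j\le C$ and $m_j\le m$. Also, \eqref{sup} with $q=2$ gives
\begin{equation}\label{gain}
m_j\le C+C^{j+1}m\,y_j^{1/2}.
\end{equation}

\emph{Step 1: the energy inequality.} Let
\[
\psi_j=(k_j-u^+)^+,\qquad \Psi_j=\int_{u^+}^\infty(k_j-\sigma)^+\,db(\sigma).
\]
Since $b$ is bounded on $[0,k]$ and $b'\ge c$ on $[k/4,k]$,
\begin{equation}\label{Psi}
c\,\psi_j^2\le\Psi_j\le C\,\mathbf 1_{\{u<k_j\}}.
\end{equation}
Formula \eqref{chain} with $\varphi(z)=-(k_j-z^+)^+$ reads $\partial_t\Psi_j=-\dv(\psi_jJ)+J\cdot\nabla\psi_j$. Hence
\[
e_j(t)=R^{-n}\int\Psi_j\eta_j^2\,dx
\]
agrees a.e.\ with an absolutely continuous function, and
\[
R^ne_j'=\int\eta_j^2\,J\cdot\nabla\psi_j\,dx+2\int\psi_j\eta_j\,J\cdot\nabla\eta_j\,dx .
\]
On $\{0<u<k_j\}$ we have $J=-a\nabla\psi_j+g$, and we use Young's inequality. On $\{u\le0\}$ we have $\psi_j=k_j$, $\nabla\psi_j=0$ and $|J|\le C(1+|\nabla u^-|)$ a.e. By the Cauchy--Schwarz inequality and \eqref{cacc}, with a cutoff between $B_{R_j'}$ and $B_{R_j''}$,
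\[
\int|\nabla u^-||\nabla\eta_j|\,dx\le C4^jR^{n-2}(1+m_j)\,y_j .
\]
Altogether,
\begin{equation}\label{energy}
e_j'+cR^{-n}\int|\nabla(\psi_j\eta_j)|^2\,dx\le C^{j+1}R^{-2}(1+m_j)\,y_j .
\end{equation}

\emph{Step 2: the pressure in $B_{2R}$.} We claim that, if $\e$ is small,
\begin{equation}\label{mp}
m(t)\le Cp(t)\qquad\text{for a.e. }t\in(-3s/4,\delta).
\end{equation}
For $n\ge3$ this is contained in Lemma \ref{W}. Let $n=2$. By \eqref{Psi} there is $c_0>0$ such that, for a.e.\ $t$ with $e_0(t)\le c_0$, we have $u(\cdot,t)>0$ on half of $B_R$. Since $\log(1/R)\ge c\,\ell(s)$ by \eqref{geom}, Lemma \ref{plane} gives $m(t)\le Cp(t)$ at such times. Then \eqref{energy} gives $e_0'(t)\le CR^{-2}p(t)$.

By \eqref{small} and \eqref{Psi} there is a time $\tau\in(-s,-3s/4)$ with $e_0(\tau)\le C\nu$. From $\tau$ on, and as long as $e_0\le c_0$, it follows from \eqref{p} that $e_0\le C\e$. If $C\e<c_0$, then $e_0$ cannot reach $c_0$ before time $\delta$. This proves \eqref{mp}.

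\emph{Step 3: the iteration.} Set
\[
Z_j=R^{-n}\Big(\sup_{t_{j+1}<t<\delta}\int(\psi_j\eta_j)^2\,dx+\int_{t_{j+1}}^\delta\!\int|\nabla(\psi_j\eta_j)|^2\,dx\,dt\Big).
\]
Multiply \eqref{energy} by a function of $t$ that rises linearly from $0$ at $t_j$ to $1$ at $t_{j+1}$ and equals $1$ afterwards. Integrating and using \eqref{Psi}, we get
\begin{equation}\label{Z}
Z_j\le C^{j+1}\Big(\frac1s\int_{t_j}^{-s/2}y_j\,dt+\frac1{R^2}\int_{t_j}^\delta(1+m_j)\,y_j\,dt\Big).
\end{equation}
In particular $Z_0\le C\e$, by \eqref{small}, \eqref{p} and \eqref{mp}.

On $\{u<k_{j+1}\}\cap B_{R_{j+1}}$ we have $\psi_j\eta_j\ge2^{-j-2}k$. We combine Chebyshev's inequality with the parabolic Sobolev inequality
\[
\iint|w|^{2+4/n}\le C\Big(\sup_t\int w^2\Big)^{2/n}\iint|\nabla w|^2
\]
for $w=\psi_j\eta_j$, and obtain
\begin{equation}\label{y}
\sup_{t_{j+1}<t<\delta}y_{j+1}\le C^{j+1}Z_j,\qquad
\frac1{R^2}\int_{t_{j+1}}^\delta y_{j+1}\,dt\le C^{j+1}Z_j^{1+2/n}.
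\end{equation}

Consider \eqref{Z} with index $j+1$. The first term in the bracket is at most $\nu$ by \eqref{small}, and at most $C^{j+1}(R^2/s)Z_j^{1+2/n}$ by \eqref{y}. The geometric mean of these bounds, with weights $\frac1{n+2}$ and $\frac{n+1}{n+2}$, is at most $C^{j+1}Z_j^{1+1/n}$, because $\nu^{1/(n+2)}=s/R^2\le1$. By \eqref{gain}, \eqref{mp}, \eqref{p} and \eqref{y}, the second term is at most
\[
\frac{C^{j+1}}{R^2}\int_{t_{j+1}}^\delta\big(y_{j+1}+p\,y_{j+1}^{3/2}\big)\,dt\le C^{j+1}\big(Z_j^{1+2/n}+Z_j^{3/2}\big).
\]
Thus $Z_{j+1}\le C^{j+1}Z_j^{1+1/n}$ as long as $Z_j\le1$. Since $Z_0\le C\e$, a small enough $\e$ forces $Z_j\to0$. This means that $u\ge k/2$ in $B_R\times(-s/2,\delta)$.
\end{proof}

\section{Decay of the supremum}\label{decay}

The second alternative involves only levels at which the equation is uniformly parabolic. For $k>0$, let $\varphi_k$ equal $0$ on $(-\infty,k/2]$, equal $1$ on $[k,\infty)$, and be linear in between. The function $H_k(z)=\int_0^z\varphi_k\,db$ is continuous, vanishes for $z\le k/2$, and is strictly increasing for $z\ge k/2$.

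\begin{lemma}\label{U}
There are a bounded, uniformly elliptic matrix $\tilde a(x,t)$ and a bounded continuous function $h$ in $Q$, with $h(0,0)=0$, such that $U=H_k(u)-h$ satisfies
\[
\partial_tU\le\dv(\tilde a\nabla U)\qquad\text{in }Q.
\]
\end{lemma}

\begin{proof}
Choose a Borel representative of $b'$ that is bounded above and away from zero on compact subsets of $(0,\infty)$. Put $\tilde a=a/b'(u)$ where $u>k/2$, and $\tilde a=a$ elsewhere. Then $\varphi_k(u)\,a\nabla u=\tilde a\nabla H_k(u)$, and \eqref{chain} gives
\[
\partial_tH_k(u)\le\dv\big(\tilde a\nabla H_k(u)+\varphi_k(u)g\big)+C .
\]
Solve $\partial_th_0=\dv(\tilde a\nabla h_0+\varphi_k(u)g)+C$ with zero data on the parabolic boundary of $Q$. The solution is bounded and continuous in $Q$, and we take $h=h_0-h_0(0,0)$.
\end{proof}

The cylinders of Lemma \ref{DG} may be much wider than parabolic ones. We therefore need the weak Harnack inequality with its Gaussian dependence on the shape.

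\begin{lemma}\label{gauss}
Let $0<s\le R^2\le1/16$, and let $z\ge0$ be a bounded weak supersolution of $\partial_tz=\dv(\tilde a\nabla z)$ in $Q_{4R}$. Then
\[
\inf_{Q_{\sqrt s/2}}z\ge e^{-CR^2/s}\fint_{B_{2R}\times(-s,-s/2)}z\,dx\,dt .
\]
\end{lemma}

This follows from the usual chain argument (compare \cite{AS}), which is written out in \S\ref{app}. We now show that the second alternative cannot hold at all scales.

\begin{prop}\label{alt}
Assume \eqref{test}, and suppose that $\omega:=\lim_{r\to0}\sup_{Q_r}u^+>0$. Then $u\ge\omega/4$ in a full neighborhood of $(0,0)$.
\end{prop}

\begin{proof}
Let $k=\omega/2$, take $\e$ from Lemma \ref{DG}, and define $R=R(s)$ by
\[
\e R^2=s+\Pi(s).
\]
Since $P\in L^2$, we have $R^2=O(\sqrt s)$, so \eqref{geom} holds for all small $s$. If \eqref{small} holds for one such $s$, Lemma \ref{DG} finishes the proof. Suppose then that \eqref{small} fails for all small $s$.

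Take $U$ from Lemma \ref{U} and set $M(r)=\sup_{Q_r}U$. This function is bounded and nondecreasing, and $M(0+)=H_k(\omega)$. Let $\theta=\frac12\big(H_k(\omega)-H_k(k)\big)>0$. For small $s$ we have $|h|\le\theta$ in $Q_{4R}$. So the nonnegative supersolution $z=M(4R)-U$ is at least $\theta$ on $\{u<k\}\cap Q_{4R}$. Lemma \ref{gauss} and the failure of \eqref{small} give, for all $s$ in some interval $(0,s_0)$,
\begin{equation}\label{drop}
M(4R)-M(\sqrt s/2)\ge c\,\theta\,(s/R^2)^{n+2}e^{-CR^2/s}.
\end{equation}

The intervals $[\sqrt s/2,4R(s)]$ overlap, but the weight $R^{-2}$ compensates for this. Indeed, if $r$ belongs to such an interval, then $s\le4r^2$ and $R(s)^{-2}\le16r^{-2}$. By Fubini's theorem for the Stieltjes measure $dM$,
\[
\int_0^{s_0}\big[M(4R)-M(\sqrt s/2)\big]\frac{ds}{R^2}\le64\int_{(0,1)}dM<\infty .
\]
We insert \eqref{drop} and absorb the powers of $s/R^2$ in the exponential. The result is
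\[
\int_0^{s_0}e^{-CR^2/s}\,\frac{ds}s<\infty .
\]
Since $R^2/s=\e^{-1}(1+\Pi(s)/s)$, this contradicts \eqref{test} with $\lambda=C/\e$.
\end{proof}

\section{Continuity}\label{cont}

\begin{thm}\label{main}
Let $n\ge2$, and let $u$ be a weak solution of \eqref{eq} under the assumptions \eqref{A} and \eqref{b}. If the pressure \eqref{P} satisfies \eqref{test}, then $u^+$ and $b(u)$ are continuous at $(x_0,t_0)$.
\end{thm}

\begin{proof}
Normalize as in \S\ref{prel} and let $\omega=\lim_{r\to0}\sup_{Q_r}u^+$.

Suppose that $\omega>0$. By Proposition \ref{alt}, near the origin $u$ takes its values in a compact subset of $(0,\infty)$. There $b(u)$ solves the uniformly parabolic equation
\[
\partial_tb(u)=\dv\big(b'(u)^{-1}a\nabla b(u)+g\big).
\]
Hence $b(u)$ and $u$ are H\"older continuous near the origin.

Suppose that $\omega=0$. It remains to control $u^+$ for $t>0$. Fix $k,\sigma>0$ and take $U$ from Lemma \ref{U}. For some $r>0$ the bounded subsolution $(U-\sigma)^+$ vanishes in $Q_r$. For $0<\delta<r^2/8$, the local $L^2$--$L^\infty$ estimate in $B_r\times(\delta-r^2,\delta)$ gives
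\[
\sup_{B_{r/2}\times(-\delta,\delta)}(U-\sigma)^+\le C(\delta/r^2)^{1/2}.
\]
Letting $\delta\to0$ and then $\sigma\to0$, we find that $H_k(u)\to0$ at the origin. So the upper limit of $u$ there is at most $k/2$. As $k$ is arbitrary, $u^+\to0$ at the origin.
\end{proof}

\begin{cor}\label{cor}
Let $u$ be a weak solution of \eqref{eq} under the assumptions \eqref{A} and \eqref{b}.
\begin{enumerate}
\item[(a)] If $u$ is locally bounded, then $b(u)$ has a continuous representative in $\Omega\times I$.
\item[(b)] In general, for a.e.\ $t_0$, $b(u)$ is continuous at every point of $\Omega\times\{t_0\}$.
\item[(c)] If $P(t_0-s)=o\big(\ell(s)\log\log(1/s)\big)$ as $s\downarrow0$, then $b(u)$ is continuous at $(x_0,t_0)$.
\item[(d)] The same conclusion holds if $\exp(\exp(\lambda P))$ is integrable near $t_0$ for every $\lambda>0$.
\end{enumerate}
\end{cor}

\begin{proof}
In (a) the ratio $\Pi(s)/s$ is bounded. It is also bounded when $t_0$ is a Lebesgue point of $t\mapsto\int_Ku^-dx$ for every $K$ in a countable exhaustion of $\Omega$ by compact sets. This gives (b). In (c) and (d) we have $\Pi(s)/s=o(\log\log(1/s))$, by integration and by Jensen's inequality respectively. The exponential in \eqref{test} is then at least $1/\log(1/s)$ for small $s$, and the integral diverges.
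\end{proof}

\section{Optimality of the test}\label{opt}

The discontinuous solutions describe an unsaturated ball that collapses too fast for its center to become wet beforehand. We begin with two lemmas. The first is a crude form of Petrovskii's criterion \cite{P}, with its classical probabilistic proof.

\begin{lemma}\label{petr}
Let $r$ be positive, continuous and nondecreasing on $(0,T)$, with
\[
\int_{0+}\exp\Big(-\frac{r(s)^2}{64ns}\Big)\frac{ds}s<\infty .
\]
If $u$ is a positive solution of the heat equation in $D=\{(x,-s):|x|<r(s),\ 0<s<T\}$, then $\liminf_{t\uparrow0}u(0,t)>0$.
\end{lemma}

\begin{proof}
Let $X$ be Brownian motion with generator $\Delta$, started at $0$, and let $s_j=2^{-j}$. For large $j$,
\[
\mathbb P\Big(\sup_{\tau\le2s_j}|X_\tau|\ge\frac{r(s_j)}2\Big)\le2n\exp\Big(-\frac{r(s_j)^2}{32ns_j}\Big)
\le C\int_{s_j/2}^{s_j}\exp\Big(-\frac{r(s)^2}{64ns}\Big)\frac{ds}s .
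\]
These probabilities are summable. So there is $\delta\in(0,T)$ such that, with probability at least $1/2$, we have $|X_\tau|<r(\tau)/2$ for all $\tau\in(0,\delta]$.

Let $0<\sigma<\delta$. Stop the process $u(X_\tau,-\sigma-\tau)$ when $|X_\tau|=r(\sigma+\tau)/2$ or $\tau=\delta-\sigma$. The stopped process is a bounded positive martingale. Hence
\[
u(0,-\sigma)\ge\tfrac12\min_{|x|\le r(\delta)/2}u(x,-\delta)>0. \qedhere
\]
\end{proof}

\begin{lemma}\label{mono}
Let $h>0$, and let $v\in C^2(\overline B_1)$ be a radial solution of $v^+-h\Delta v=F$. If $F$ is radially nonincreasing and $v'(1)\le0$, then $v$ is radially nonincreasing.
\end{lemma}

\begin{proof}
On a component $(\rho_1,\rho_2)$ of $\{v'>0\}$, the function $q=\rho^{n-1}v'$ is positive and vanishes at both ends. So $q'$ is positive at some point and negative at a later one. This is impossible, since $\rho^{1-n}q'=(v^+-F)/h$ is nondecreasing there.
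\end{proof}

\begin{thm}\label{sharp}
Let $n\ge2$, and let $P\in L^2(-1,0)$ with $P\ge1$. Define $\Pi$ by \eqref{Pi} with $t_0=0$, and suppose that the integral in \eqref{test} is finite for some $\lambda>0$. Then there are $T\in(0,1)$ and a weak solution $u$ of \eqref{model} in $B_1\times(-T,T)$ such that
\[
-P(t)\le u\le1\ \text{ for }t<0,\qquad u=0\ \text{ for }t>0 .
\]
This solution is smooth near $\{0\}\times(-T,0)$, and $\liminf_{t\uparrow0}u(0,t)>0$. In particular $u^+$ is discontinuous at $(0,0)$.
\end{thm}

\begin{proof}
Here $C$ depends only on $n$. Let $\kappa\in(0,1]$ be a small number, to be fixed in Step 3.

\emph{Step 1: a discrete solution that saturates exactly at time $0$.} Let $h=T/N$ and $t_i=-T+ih$, and let $P_i$ be the mean of $P$ over $(t_{i-1},t_i)$. Starting from a constant $v_0=\alpha\in[0,\kappa]$, solve successively, for $1\le i\le N$,
\begin{equation}\label{scheme}
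v_i^+-h\Delta v_i=v_{i-1}^+\quad\text{in }B_1,
\end{equation}
with $v_i=-P_i$ on $\partial B_1$. Each $v_i$ is the unique minimizer of a strictly convex functional. It is radial and belongs to $C^2(\overline B_1)$. By elliptic estimates and uniqueness, it depends continuously on $\alpha$ in the uniform norm. The maximum principle gives $-P_i\le v_i\le\kappa$. Thus $v_i'(1)\le0$, and by Lemma \ref{mono} every $v_i$ is radially nonincreasing.

If $v_i(0)\le0$, then $v_j\equiv-P_j$ for all $j>i$. In particular $v_N(0)<0$ when $\alpha=0$. Now let $\alpha=\kappa$, and fix $0\le\eta\in C_c^\infty(B_1)$ with integral one. Since $|v_i|\le P_i$,
\[
\int v_N^+\eta=\kappa+h\sum_{i=1}^N\int v_i\Delta\eta\ge\kappa-C\int_{-T}^0P\,dt .
\]
We choose $T$, independently of $N$, so that the right side is positive. Then $v_N(0)>0$ when $\alpha=\kappa$. Hence some $\alpha$ gives $v_N(0)=0$, and we keep this value. It follows that $v_N^+\equiv0$ and that $v_i(0)>0$ for $i<N$. Setting $v_i=0$ for $i>N$, we have \eqref{scheme} for all $i\ge1$.

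As in the Baiocchi--Duvaut transformation, let $w_i=-h\sum_{j=i+1}^Nv_j$. Then
\[
\Delta w_i=v_i^+\ \text{ in }B_1,\qquad w_i=\int_{t_i}^0P\,dt\ \text{ on }\partial B_1,\qquad w_i(0)\le0 .
\]
If $G$ is the Green function of $B_1$ with pole at $0$, these relations imply
\begin{equation}\label{green}
\int_{t_i}^0P\,dt\le\int_{B_1}G\,v_i^+\,dx .
\end{equation}

\emph{Step 2: passage to the limit.} This is the compactness argument of \cite{AL}. Put $u_h=v_i$ on $(t_{i-1},t_i]$. These functions are bounded in $L^2(B_1\times(-T,T))$. Test \eqref{scheme} with $v_i\eta^2$, where $\eta\in C_c^\infty(B_1)$, and use
\begin{equation}\label{conv}
(v_i^+-v_{i-1}^+)\,v_i\ge\tfrac12\big((v_i^+)^2-(v_{i-1}^+)^2\big).
\end{equation}
This bounds $u_h$ in $L^2(-T,T;H^1_{loc}(B_1))$. If $\tau$ is a multiple of $h$, we sum \eqref{scheme} over a time interval of length $\tau$ and test with $(u_h(t+\tau)-u_h(t))\eta^2$. This gives
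\[
\iint|u_h^+(t+\tau)-u_h^+(t)|^2\eta^2\,dx\,dt=O(\tau)
\]
uniformly in $h$. So $u_h^+$ is precompact in $L^2_{loc}$.

Along a subsequence, $u_h\rightharpoonup u$ weakly and $u_h^+$ converges strongly. The strong limit is $u^+$, by Minty's monotonicity argument. Thus $u$ is a weak solution of \eqref{model}, it obeys the stated bounds, and it vanishes for $t>0$. For a.e.\ $s\in(0,T)$, the function $u(\cdot,-s)$ is radially nonincreasing and at most $\kappa$, and by \eqref{green}
\begin{equation}\label{green2}
\int_{-s}^0P\,dt\le\int_{B_1}G\,u^+(\cdot,-s)\,dx .
\end{equation}

\emph{Step 3: the size of the unsaturated ball.} For such $s$, the set $\{u(\cdot,-s)>0\}$ is a ball $B_\rho$. Since $P\ge1$, \eqref{green2} gives
\[
s\le\int_{-s}^0P\,dt\le\kappa\int_{B_\rho}G\,dx\le C_2\,\kappa\,\rho^2\ell(\rho),
\]
where $C_2$ depends only on $n$. Take $C_2\kappa\le1$. As $\rho\,\ell(\rho)\le1$, we get $\rho\ge s$, and so $\ell(\rho)\le\ell(s)$. Therefore
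\[
\rho^2\ge r(s)^2:=\frac{\Pi(s)}{C_2\kappa}.
\]
The function $r$ is continuous and increasing, and $u>0$ a.e.\ in the corresponding open set $D$ of Lemma \ref{petr}. Hence $u$ solves the heat equation in $D$. By the strong maximum principle it is positive everywhere in $D$. Finally, we fix $\kappa$ so small that also $64nC_2\kappa\lambda\le1$. Then Lemma \ref{petr} applies and completes the proof.
\end{proof}

The choice $P(-s)=\ell(s)\log\log(e^e/s)$ is admissible, with $\lambda=2$. So $o$ cannot be replaced by $O$ in Corollary \ref{cor}(c). In every dimension $n\ge2$ the saturation can thus be discontinuous even though the pressure belongs to $L^q_tL^\infty_x$ for every finite $q$.

In three dimensions no irregular data are needed: it is enough to fill a ball at a constant rate. The radial Neumann problem was studied by Hulshof \cite{H}, and we include the next statement as an illustration, with no claim of priority.

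\begin{prop}\label{neumann}
Let $n=3$. Equation \eqref{model} has a solution $u\in L^2(-1,0;H^1(B_1))$ with initial value $1$ at $t=-1$ and outer normal derivative $-1/3$ on $\partial B_1$, such that
\[
\fint_{B_1}u^+(x,t)\,dx=|t|\qquad\text{and}\qquad\liminf_{t\uparrow0}u(0,t)>0 .
\]
Extended by zero for $t>0$, it is a weak solution of \eqref{model} with discontinuous saturation.
\end{prop}

\begin{proof}
Take $T=1$ and $v_0=1$. For $1\le i<N$, solve \eqref{scheme} with $v_i'(1)=-1/3$ by minimizing
\[
\int_{B_1}\Big(\frac h2|\nabla v|^2+\frac12(v^+)^2-v_{i-1}^+v\Big)dx+\frac h3\int_{\partial B_1}v
\]
among radial functions. By induction $\fint_{B_1}v_{i-1}^+=|t_{i-1}|>h$. This makes the functional coercive, and integrating the equation gives $\fint_{B_1}v_i^+=|t_i|$.

By Lemma \ref{mono}, $v_i$ is radially nonincreasing. The equation at the origin then gives $v_i\le1$. So $\{v_i>0\}$ is a ball of radius $\rho_i\ge|t_i|^{1/3}$. Outside this ball $v_i=\frac13(|x|^{-1}-\rho_i^{-1})\ge-\frac13|t_i|^{-1/3}$. Testing \eqref{scheme} with $v_i$ and using \eqref{conv}, we bound $u_h$ in $L^2(-1,-h;H^1(B_1))$ uniformly in $h$.

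We pass to the limit as in Step 2 above. The limit solves the Neumann problem, has the stated mean, and is a positive solution of the heat equation in $\{|x|<|t|^{1/3}\}$. Lemma \ref{petr} applies with $r(s)=s^{1/3}$. The extension by zero is a weak solution because $u^+(\cdot,t)\to0$ in $L^1$ as $t\uparrow0$.
\end{proof}

\section{Appendix}\label{app}

\begin{proof}[Proof of Lemma \ref{gauss}]
Let $\rho=s/(100R)$, so that $\rho\le\sqrt s/100$, and write $K(y,\tau)=B_\rho(y)\times(\tau-\rho^2,\tau)$. The weak Harnack inequality \cite{T} gives
\begin{equation}\label{wh}
\fint_{K(y,\tau)}z\le C\inf_{K(y',\tau')}z
\end{equation}
whenever $y,y'\in B_{2R}$, $\tau,\tau'\in[-s,0]$, $|y-y'|\le\rho$ and $2\rho^2\le\tau'-\tau\le4\rho^2$.

Cover $B_{2R}\times(-s,-s/2)$, with bounded overlap, by cylinders $K(y,\tau)$ with $y\in B_{2R}$ and $\tau\in[-s,-s/2]$. On one of them, say $K(y_0,\tau_0)$, the mean of $z$ is at least $c$ times its mean over $B_{2R}\times(-s,-s/2)$.

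Let $|y_*|\le\sqrt s/2$ and $-s/4\le\tau_*\le0$. Divide the segment from $(y_0,\tau_0)$ to $(y_*,\tau_*)$ into $N=\lfloor(\tau_*-\tau_0)/(2\rho^2)\rfloor$ equal parts. Since $s/4\le\tau_*-\tau_0\le s$,
\[
\frac s{10\rho^2}\le N\le\frac s{2\rho^2}=5000\,\frac{R^2}s .
\]
Each time step lies between $2\rho^2$ and $4\rho^2$, and each space step is at most $3R/N\le\rho$. Applying \eqref{wh} $N$ times, we get
\[
\inf_{K(y_*,\tau_*)}z\ge C^{-N}\fint_{K(y_0,\tau_0)}z .
\]
Finitely many of the cylinders $K(y_*,\tau_*)$ cover $Q_{\sqrt s/2}$, and the lemma follows.
\end{proof}

\end{document}
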